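# Diophantine approximation and local distribution on Fano varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang has proposed a local version of the Batyrev–Manin–Peyre principle. It predicts the number of rational points of bounded height in a shrinking neighbourhood of a rational point, once a thin set is removed. We disprove both its weak and its strong form. There are smooth toric Fano varieties on which the count exceeds the prediction by a power of the height, for every thin set and every zoom factor from the critical one upwards. The excess comes from infinitely many cuspidal curves on the toric cubic surface, whose union is not thin. In the other direction, we prove the predicted asymptotic formula, with explicit limit measures, at general rational points of all smooth complete intersections of sufficiently large dimension.

## 1. Introduction

### 1.1. Context and heuristics

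Let $X$ be a smooth projective variety of dimension $n$ over $\mathbf Q$ with $-K_X$ big and nef, and let $H$ be an anticanonical height. The principle of Batyrev, Manin and Peyre [BM, Pe1] predicts that, outside a suitable thin set, there are about $B(\log B)^{\operatorname{rk}\operatorname{Pic}X-1}$ rational points of height at most $B$, and that they equidistribute in $X(\mathbf R)$. For split toric varieties both statements are theorems [BT, Hu4].

The problem of *local distribution*, due to Pagelot [Pa], asks what remains of this in a small ball around a point $Q\in X(\mathbf Q)$; see also [Pe3, §7]. Write $d(P)$ for the real distance from $P$ to $Q$. For $M\subset X(\mathbf Q)$ put
$$N_M(B,\varepsilon)=\#\{P\in X(\mathbf Q)\setminus M:\ H(P)\le B,\ d(P)\le\varepsilon\}.$$
Huang asks in [Hu3, (1.2)] whether, for suitable $M$, one can expect the order of magnitude
$$\varepsilon^nB(\log B)^{O(1)}.\tag{1.1}$$

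When $\varepsilon\asymp B^{-1/r}$, one calls $r$ the *zoom factor* and records the rescaled points in a measure $\delta_{X\setminus M,Q,B,r}$ on the tangent space (§2.2). The smallest factor at which generic points can appear is the *essential constant* $\alpha_{\rm ess}=\alpha_{\rm ess}(Q)$. For this critical factor Huang makes two predictions [Hu3, 1.2 and 1.3]. Below, $l(X)$ is the rank of the group generated by the classes of rational curves with approximation constant $\alpha_{\rm ess}$ at $Q$.

**Empirical formula 1.1** (Huang, weak form). *There is a thin set $M$ such that, for every continuous compactly supported $\varphi$,*
$$\delta_{X\setminus M,Q,B,\alpha_{\rm ess}}(\varphi)\ll_\varphi B^{1-n/\alpha_{\rm ess}}(\log B)^{l(X)-1}.$$

**Empirical distribution 1.2** (Huang, strong form). *If $\alpha_{\rm ess}>n$, there is a thin set $M$ such that these measures, divided by $B^{1-n/\alpha_{\rm ess}}(\log B)^{l(X)-1}$, converge vaguely.*

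The evidence comes from toric weak del Pezzo surfaces. Huang proved the strong form for a surface of degree 6 [Hu1] and for one of degree 5 [Hu3], where he removes a Zariski dense thin set. He proved the weak form for one of degree 4 [Hu2]. More recently, Huang and de Saxcé [HS] obtained local equidistribution on flag varieties in certain ranges of zoom factors.

### 1.2. Main results

Our first theorem refutes both predictions. It also shows that weakening the zoom does not restore (1.1).

**Theorem 1.3.** *For every $n\ge3$ there is a smooth projective split toric variety $X_n$ of dimension $n$ with $-K_{X_n}$ big and nef, and ample if $n\ge15$, such that the following holds at every rational point $Q$ of the open torus.*

1. *We have $\alpha_{\rm ess}(Q)=n+1$.*
2. *For every thin set $M\subset X_n(\mathbf Q)$ there are $\eta,c,C,\varepsilon_0>0$ such that*
$$N_M(B,\varepsilon)\ge c\,\varepsilon^{\,n-\eta}B\qquad\text{whenever}\qquad CB^{-1/(n+1)}\le\varepsilon\le\varepsilon_0 .$$

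Thus for every $r\ge\alpha_{\rm ess}$ there is a test function $\varphi$ with
$$\delta_{X_n\setminus M,Q,B,r}(\varphi)\gg B^{1-n/r+\eta/r}.$$
In fact the Manin–Peyre asymptotic already fails in balls of radius $(\log B)^{-A}$, for $A$ large in terms of $M$.

The cause is visible on the surface of degree 3 that comes next in Huang's list. On this surface we can also test the suggestion, made in [Hu3, §1.2], that Peyre's *freeness* [Pe2] might select the points to be removed. Freeness takes values in $[0,1]$, and no fixed threshold below $1$ is enough.

**Theorem 1.4.** *Let $S$ be the minimal desingularization of the cubic surface $X_0X_1X_2=W^3$, and let $Q$ be a rational point of its open torus. Then $\alpha_{\rm ess}(Q)=2$. There is $R>0$ such that every thin set $M$ satisfies*
$$N_M(B,RB^{-1/2})\gg B^{\eta}\qquad(B\to\infty)$$
*for some $\eta>0$. For any $\ell_0<1$, the same is true if one counts only points of freeness at least $\ell_0$.*

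Here Formula 1.1 predicts a power of $\log B$. In both theorems $\eta$ depends on $M$. They therefore do not contradict a bound that loses a factor $B^{\eta}$ and removes a set depending on $\eta$.

The closest earlier result is the recent counterexample of Lehmann and Tanimoto [LT] to the thin set version of Manin's conjecture. It also rests on a non-thin union of infinitely many curves, obtained there from automorphisms of a Kummer surface. Their anticanonical class is big but not nef. When it is big and nef, the geometrically accumulating points of the *global* problem lie in a thin set [LST]. Theorem 1.3 shows that thin sets do not suffice for the local problem, even on Fano varieties for which the global conjecture is proved.

Our last theorem gives a large class of varieties on which the local principle is true.

**Theorem 1.5** (cf. Theorem 6.1). *Fix degrees $k_1,\dots,k_c\ge2$, and let $n$ be large enough in terms of them. Let $V\subset\mathbf P^{n+c}_{\mathbf Q}$ be a smooth complete intersection of this multidegree, with index $\iota=n+c+1-\sum k_i$ and height $\|x\|^\iota$. Then the following holds at every rational point $Q$ of a dense open subset of $V$, with $Z$ the intersection of $V$ with its embedded tangent space at $Q$.*

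1. *We have $\alpha_{\rm ess}(Q)=2\iota$.*
2. *For every $r\ge2\iota$, the measures $B^{n/r-1}\delta_{V\setminus Z,Q,B,r}$ converge vaguely to an explicit nonzero measure.*

For $r>2\iota$ the limit is a multiple of Lebesgue measure. At the critical factor it is built from the second fundamental form and from singular series. For hypersurfaces its density is a step function divided by a homogeneous function, as in [Hu3].

### 1.3. Geometric heuristics

A rational point of $S$ can be written $(x_0^3:\lambda x_1^3:\lambda^2x_2^3:\lambda x_0x_1x_2)$. The equation of the tangent plane at $(1:1:1:1)$, evaluated at this point, is the norm of $x_0+x_1\theta+x_2\theta^2$, where $\theta^3=\lambda$. Large units in pure cubic fields therefore give optimal approximations.

A polynomial family of units gives a rational curve of optimal approximations, and its $m$-th power gives another such curve $C_m$. One covering of $S$ can account for all $m$ divisible by a given prime. We show that finitely many coverings cannot account for all primes $m$.

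The varieties $X_n$ map rationally to $S$, with fibres that are rich in points at every scale. This transports the excess to all zoom factors.

### 1.4. Analytic tools

To show that $\bigcup C_m(\mathbf Q)$ is not thin, we rescale the curves $C_m$ so that they converge to a transcendental entire curve. A covering with a section over infinitely many $C_m$ then yields an entire solution of an algebraic equation with exponential coefficients. A theorem of Ritt [Ri] classifies these solutions. The resulting statement is in the spirit of Hilbert irreducibility above algebraic groups [Za, CZ].

For Theorem 1.5 we expand the equations at $Q$ and count solutions with prescribed values of the Taylor coefficients. This uses the circle method of Birch [Bi], in the form for differing degrees that goes back to Schmidt [Sm]; see also [BHB].

### 1.5. Organization of the text

Section 2 recalls the definitions. Section 3 constructs the curves and the varieties $X_n$, and Section 4 treats thin sets. Theorems 1.3 and 1.4 are proved in Section 5, and Theorem 1.5 in Section 6. The two appendices contain the analytic input.

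### 1.6. Notation

We put $\omega=e^{2\pi i/3}$ and $e(x)=e^{2\pi ix}$. The Möbius function is $\mu$. In Sections 3 to 5, $m$ is a positive integer with $m\equiv1\pmod3$. The notation of Section 6 and Appendix B is independent of those sections.

## 2. Approximation constants and the zoom operation

### 2.1. Essential constants

**Definition 2.1** ([MR], [Pa]). For a dense open subset $U\subset X$, let $\alpha(Q,U)$ be the supremum of the $\gamma>0$ such that $H(P)d(P)^\gamma\gg1$ on $U(\mathbf Q)\setminus\{Q\}$. The *essential constant* is $\alpha_{\rm ess}(Q)=\sup_U\alpha(Q,U)$.

We use two standard criteria.

**Lemma 2.2.**

1. *If $-K_X=\iota L$ and a nonzero section of $L$ vanishes to order at least $\nu$ at $Q$, then $\alpha_{\rm ess}(Q)\ge\iota\nu$.*
2. *Suppose that for every proper closed subset $Z\ni Q$ there is $R$ with $N_{Z(\mathbf Q)}(B,RB^{-1/r})\ge1$ for all large $B$. Then $\alpha_{\rm ess}(Q)\le r$.*

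*Proof.* Let $s$ be the section in (1). If $s(P)\neq0$, then
$$H_L(P)=\prod_v\|s(P)\|_v^{-1}\gg\|s(P)\|_\infty^{-1}\gg d(P)^{-\nu}.$$
The points supplied by (2) satisfy $H(P)d(P)^\gamma\to0$ for every $\gamma>r$. ∎

### 2.2. The zoom operation

Fix a local diffeomorphism $\varrho$ from $X(\mathbf R)$ to $(T_QX)_{\mathbf R}$, with $\varrho(Q)=0$ and with the identity as its differential at $Q$. For $Y\subset X(\mathbf Q)$ set
$$\delta_{Y,Q,B,r}(\varphi)=\sum_{P\in Y,\ H(P)\le B}\varphi\big(B^{1/r}\varrho(P)\big).$$
Given $R$, there is a continuous compactly supported $\varphi\ge0$ such that $\delta_{X\setminus M,Q,B,r}(\varphi)\ge N_M(B,RB^{-1/r})$ for large $B$.

On a toric variety, translation by a rational point of the torus preserves thin sets. It changes heights, distances and adelic metrics by bounded factors. In Theorems 1.3 and 1.4 we may therefore take $Q$ to be the identity, and we do so from now on.

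## 3. Geometry and rational curves

### 3.1. Geometry of $S$

The cubic $\overline S:X_0X_1X_2=W^3$ has three singular points of type $A_2$. Its minimal desingularization $S$ is toric, and $-K_S$ is the pullback of $\mathcal O(1)$. The open torus is $T=\{W\ne0\}$, with identity $Q=(1:1:1:1)$.

Over $\mathbf C$, the map
$$\mathbf P^2\to\overline S,\qquad (y_0:y_1:y_2)\mapsto(y_0^3:y_1^3:y_2^3:y_0y_1y_2)\tag{3.1}$$
is the quotient by $\sigma:y_i\mapsto\omega^iy_i$. It is étale outside the three fixed points of $\sigma$. Put
$$L_h=y_0+\omega^hy_1+\omega^{2h}y_2,\qquad t_1=L_1/L_0,\qquad t_2=L_2/L_0.$$
Then
$$\sigma(t_1,t_2)=(t_2/t_1,\ 1/t_1),\tag{3.2}$$
and the fixed points are $(t_1,t_2)=(\omega^i,\omega^{2i})$. The functions $t_1,t_2$ give local analytic coordinates at $Q$. The linear form
$$\Lambda=X_0+X_1+X_2-3W$$
pulls back to $L_0L_1L_2$, so it vanishes to order $2$ at $Q$.

### 3.2. A family of cuspidal curves

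Let $m=3k+1$. Define $p_0,p_1,p_2\in\mathbf Z[\lambda]$, of degree $2k$ and with positive coefficients, by
$$(1+\theta+\theta^2)^m=p_0(\theta^3)+\theta p_1(\theta^3)+\theta^2p_2(\theta^3).$$
Put $x_i(a,b)=b^{2k}p_i(a/b)$ and
$$\gamma_m(a:b)=(b^2x_0^3:abx_1^3:a^2x_2^3:abx_0x_1x_2).\tag{3.3}$$
This defines a morphism $\gamma_m:\mathbf P^1\to S$ over $\mathbf Q$. Let $C_m$ be its image.

Write $\lambda=a/b=\theta^3$. Then $\gamma_m$ lifts through (3.1) to $y_i=\theta^ip_i(\theta^3)$. Along this lift, $L_h=(1-\theta^3)^m/(1-\omega^h\theta)^m$. Hence
$$t_h=\phi_h(\theta)^m,\qquad\text{where}\quad\phi_h(\theta)=\frac{1-\theta}{1-\omega^h\theta}\quad(h=1,2),\tag{3.4}$$
and $\Lambda$ takes the value $(a-b)^{2m}$ on the forms (3.3).

**Proposition 3.1.** *The morphism $\gamma_m$ has anticanonical degree $2m$ and sends $(1:1)$ to $Q$. Its differential vanishes to order $m-1$ there, and vanishes nowhere else. Moreover*
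$$\gamma_m^*T_S\simeq\mathcal O(m+1)\oplus\mathcal O(m-1).$$

*Proof.* The four forms (3.3) have degree $2m$. A common zero would be a zero of $(a-b)^{2m}$. Since $p_i(1)=3^{m-1}$, there is none, and $\gamma_m(1:1)=Q$. By (3.4), both $t_1$ and $t_2$ vanish to order exactly $m$ at $\theta=1$.

Suppose $\lambda\notin\{0,1,\infty\}$. Then $\theta$ is a local coordinate and (3.4) is an immersion. It avoids the fixed points of $\sigma$, because $|\phi_1|=|\phi_2|=1$ would make $\theta$ equidistant from the three cube roots of unity. So $\gamma_m$ is unramified at $\lambda$.

At $\lambda=0$, the regular function $X_1/X_0$ pulls back to $\lambda p_1^3/p_0^3$, which has a simple zero. At $\lambda=\infty$ the same holds for $X_1/X_2$.

The differential thus defines a subbundle $\mathcal O(m+1)$ of $\gamma_m^*T_S$, with quotient $\mathcal O(m-1)$. The extension splits because $H^1(\mathbf P^1,\mathcal O(2))=0$. ∎

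For an integer $s\ge1$ put
$$P_{m,s}=\gamma_m(s+1:s),\qquad\theta=(1+1/s)^{1/3},\qquad\varepsilon_m(s)=s^{-m}(1+\theta+\theta^2)^{-3m/2}.$$

**Lemma 3.2.** *Let $(a,b)=(s+1,s)$. The positive integers $x_i=x_i(a,b)$ satisfy*
$$x_i\theta^i/x_0=1+O(\varepsilon_m(s)),\qquad abx_0x_1x_2\le\varepsilon_m(s)^{-2}.$$
*Consequently $d(P_{m,s})\ll\varepsilon_m(s)$ and $H(P_{m,s})\ll\varepsilon_m(s)^{-2}$. The implied constants do not depend on $m$ or $s$.*

*Proof.* We have $\theta-1=s^{-1}(1+\theta+\theta^2)^{-1}$ and $|1-\omega\theta|^2=1+\theta+\theta^2$. So $|t_1|=|t_2|=\varepsilon_m(s)<1/5$. Inverting the definition of the $L_h$ gives
$$x_i\theta^i=\tfrac13s^{2k}(1+\theta+\theta^2)^m\,(1+\omega^{-i}t_1+\omega^{-2i}t_2).$$
This proves the first assertion. By the inequality of arithmetic and geometric means,
$$abx_0x_1x_2=s^2\prod_ix_i\theta^i\le\tfrac1{27}s^{2m}(1+\theta+\theta^2)^{3m}=\tfrac1{27}\varepsilon_m(s)^{-2}.$$
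The estimates for $d$ and $H$ follow from (3.3). ∎

As $s\to\infty$ we have $\varepsilon_m(s)\sim(3\sqrt3\,s)^{-m}$. Hence, for small $\varepsilon$, there is an interval $I_m(\varepsilon)$ such that
$$|I_m(\varepsilon)|\gg_m\varepsilon^{-1/m},\qquad\varepsilon/2\le\varepsilon_m(s)\le\varepsilon\quad\text{for }s\in I_m(\varepsilon).\tag{3.5}$$

### 3.3. The varieties $X_n$

For $3\le n\le14$ let $X_n=S\times\mathbf P^{n-2}$, with coordinates $w_0,\dots,w_{n-2}$ on the second factor.

For $n\ge15$ let $Y=\mathbf P^6\times\mathbf P^{n-9}$, with coordinates $u_i,v_i$ and hyperplane classes $\mathsf u,\mathsf v$. Define
$$X_n=\mathbf P\big(\mathcal O(2,0)\oplus\mathcal O(1,1)\oplus\mathcal O(0,2)\big)\times_Y\mathbf P\big(\mathcal O(3,0)\oplus\mathcal O(0,3)\big),$$
using projective bundles of quotients. This is a smooth split toric variety of dimension $n$ and Picard rank $4$. The tautological classes $\mathsf e,\mathsf f$ of the two bundles are nef.

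Besides the $u_i$ and $v_i$, the Cox coordinates are $x_0,x_1,x_2,a,b$, with classes
$$[x_i]=\mathsf e-(2-i)\mathsf u-i\mathsf v,\qquad[a]=\mathsf f-3\mathsf u,\qquad[b]=\mathsf f-3\mathsf v.$$
Summing the classes of all the coordinates gives
$$-K_{X_n}=(3\mathsf e+2\mathsf f)+\big(\mathsf u+(n-14)\mathsf v\big).$$
The first bracket is nef and relatively ample over $Y$, and the second is ample on $Y$. So $X_n$ is Fano.

The torus of $X_n$ has coordinates
$$\tau_1=\frac{x_1v_0}{x_0u_0},\qquad\tau_2=\frac{x_2v_0}{x_1u_0},\qquad\tau_3=\frac{au_0^3}{bv_0^3},\qquad\frac{u_i}{u_0},\qquad\frac{v_i}{v_0}\qquad(i\ge1).\tag{3.6}$$
The four monomials in (3.3), read in Cox coordinates, all have class $3\mathsf e+2\mathsf f-6\mathsf u-6\mathsf v$. They define a rational map $\pi:X_n\dashrightarrow S$. The coordinates $X_1/W$ and $X_1/X_0$ of $T$ pull back to $\tau_1/\tau_2$ and $\tau_1^3\tau_3$. Therefore
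$$(\pi,\ \tau_1,\ u_i/u_0,\ v_i/v_0)\tag{3.7}$$
identifies the torus of $X_n$ with $T\times\mathbf G_m^{n-2}$.

**Proposition 3.3.** *We have $\alpha_{\rm ess}(Q)\ge2$ on $S$ and $\alpha_{\rm ess}(Q)\ge n+1$ on $X_n$.*

*Proof.* Apply Lemma 2.2(1) to the anticanonical sections
$$\Lambda,\qquad\Lambda\cdot(w_1-w_0)^{n-1},\qquad\pi^*\Lambda\cdot(u_1-u_0)^7(v_1-v_0)^{n-8},$$
on $S$, on the product and on the bundle respectively. ∎

## 4. Thin sets

### 4.1. Definition

Let $V$ be a geometrically integral variety over $\mathbf Q$. We use Serre's definition in the following equivalent form [Se, §9.1]. A set $M\subset V(\mathbf Q)$ is *thin* if there are a dense open subset $U$ and a monic $F\in\mathcal O(U)[Y]$, without a root in $\mathbf Q(V)$, such that $F(P,Y)$ has a rational root for every $P\in M\cap U$. This notion is birationally invariant.

The next lemma is classical; cf. [Sc].

**Lemma 4.1.** *A thin set $M\subset\mathbf Q^e$ is disjoint from some residue class $\mathbf c+q\mathbf Z^e$.*

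*Proof.* Factor $F$ and clear denominators. We obtain $0\ne h\in\mathbf Z[\mathbf x]$ and finitely many irreducible $F_i\in\mathbf Z[\mathbf x][Y]$, monic of degree at least $2$ in $Y$, with the following property: for $\mathbf x\in M$, either $h(\mathbf x)=0$ or some $F_i(\mathbf x,Y)$ has a rational root.

By Hilbert's irreducibility theorem there is $\mathbf c\in\mathbf Z^e$ such that $h(\mathbf c)\ne0$ and every $F_i(\mathbf c,Y)$ is irreducible. By the theorems of Jordan and Chebotarev, $F_i(\mathbf c,Y)$ has no root modulo some prime $q_i$. Take for $q$ the product of the $q_i$ and of a prime not dividing $h(\mathbf c)$. ∎

### 4.2. The union of the curves $C_m$ is not thin

By (3.2), $\mathbf C(S)$ is the fraction field of $A=\mathbf C[t_1^{\pm1},t_2^{\pm1}]^\sigma$. By (3.4), the pullback of $g\in A$ is $\gamma_m^*g=g(\phi_1^m,\phi_2^m)$.

Put $\beta_h=\omega^h-1$. The numbers $\beta_1,\beta_2$ are linearly independent over $\mathbf R$, and
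$$\phi_h(z/m)^m\longrightarrow e^{\beta_hz}\qquad(m\to\infty)\tag{4.1}$$
locally uniformly for $z\in\mathbf C$.

**Lemma 4.2.** *If $0\neq g\in\mathbf C(S)$, then $\gamma_m^*g$ is defined and nonzero for all large $m$.*

*Proof.* It suffices to treat $g\in A$. Exponentials with distinct frequencies are linearly independent, so $g(e^{\beta_1z},e^{\beta_2z})\not\equiv0$. Now use (4.1). ∎

**Proposition 4.3.** *Let $F\in\mathbf C(S)[Y]$ be monic and irreducible, of degree at least $2$. For all large primes $m\equiv1\pmod3$, the polynomial $\gamma_m^*F$ has no root in $\mathbf C(\lambda)$.*

*Proof.* After rescaling $Y$, which Lemma 4.2 allows, we may assume $F\in A[Y]$. Suppose that $\gamma_m^*F$ has a root $g_m\in\mathbf C(\theta^3)$ for infinitely many primes $m$.

*Passage to the limit.* The coefficients of $\gamma_m^*F$ are holomorphic for $|\theta|<1$, so the same is true of $g_m$, viewed as a function of $\theta$. By (4.1), and because $F$ is monic, the functions $g_m(z/m)$ are locally uniformly bounded. By Montel's theorem a subsequence converges to an entire function $g$ with
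$$F(e^{\beta_1z},e^{\beta_2z},g(z))=0.$$
Ritt's theorem (Theorem A.1) gives an integer $N\ge1$ and a Laurent polynomial $G$ such that $g(z)=G(e^{\beta_1z/N},e^{\beta_2z/N})$. By linear independence of exponentials,
$$F(z_1^N,z_2^N,G(z_1,z_2))=0$$
identically in $z_1,z_2$.

Let $\Gamma$ be the finite group generated by the multiplications of $z_1,z_2$ by $N$-th roots of unity and by $\sigma(z_1,z_2)=(z_2/z_1,1/z_1)$. With $t_h=z_h^N$, its fixed field in $\mathbf C(z_1,z_2)$ is $\mathbf C(S)$. Since $F$ is irreducible,
$$F=\prod_{G'\in\Gamma\cdot G}(Y-G').\tag{4.2}$$

*Return to the curves.* Take one of our primes $m$ with $m\nmid N$, and consider the curve
$$\widetilde C_m=\{(\theta,z_1,z_2):\ \theta^3\ne1,\ z_h^N=\phi_h(\theta)^m\ \ (h=1,2)\}.$$
The functions $\phi_1,\phi_2$ have simple poles at different points, and $m$ is prime to $N$. Hence $\phi_1^m$ and $\phi_2^m$ generate a group of order $N^2$ modulo $N$-th powers in $\mathbf C(\theta)^\times$. By Kummer theory, $\widetilde C_m$ is irreducible.

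We have $\phi_1(\omega\theta)=\phi_2(\theta)/\phi_1(\theta)$ and $\phi_2(\omega\theta)=1/\phi_1(\theta)$. So $\Gamma$ acts on $\widetilde C_m$, with $\sigma$ sending $\theta$ to $\omega\theta$ and the other generators fixing $\theta$.

By (4.2) and irreducibility, $g_m$ coincides on $\widetilde C_m$ with one of the $G'$. As a function of $\theta^3$ it is $\Gamma$-invariant, so it coincides with all of them. There are at least two, so the discriminant of $F$ pulls back to zero under $\gamma_m$. For large $m$ this contradicts Lemma 4.2. ∎

**Corollary 4.4.** *Let $e\ge0$ and let $M\subset(S\times\mathbf A^e)(\mathbf Q)$ be thin. For all large primes $m\equiv1\pmod3$, the set $(\gamma_m\times\mathrm{id})^{-1}(M)$ is thin in $(\mathbf P^1\times\mathbf A^e)(\mathbf Q)$.*

*Proof.* Let $U$ and $F$ be as in the definition, and embed $K=\mathbf Q(\mathbf A^e)$ in $\mathbf C$. Thus $F\in K(S)[Y]$ has no root in $K(S)$. By Lemma 4.2, the inverse image of $U$ is nonempty for large $m$. We must show that $\gamma_m^*F$ has no root in $K(\lambda)$.

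Factor $F$ over $\mathbf C(S)$. By Proposition 4.3, such a root would equal $\gamma_m^*g$ for one of the finitely many roots $g\in\mathbf C(S)$ of $F$. Since $g\notin K(S)$, we have $g^\tau\ne g$ for some $\tau\in\operatorname{Aut}(\mathbf C/K)$. As $\gamma_m$ is defined over $\mathbf Q$, it would follow that $\gamma_m^*(g^\tau-g)=0$. Lemma 4.2 excludes this for large $m$. ∎

## 5. Counting approximants on the toric varieties

### 5.1. The surface

Recall Peyre's definition of freeness [Pe2]. An adelic metric on $T_S$ makes each $T_PS$ a Euclidean lattice of Arakelov degree $h(P)=\log H(P)+O(1)$. If $\mu_{\min}(P)$ is its smallest slope, the freeness of $P$ is $2\mu_{\min}(P)/h(P)$ when $\mu_{\min}(P)>0$, and is $0$ otherwise.

*Proof of Theorem 1.4.* Choose a prime $m$ as in Corollary 4.4, with $e=0$ and $1-1/m>\ell_0$. By Lemma 4.1, $P_{m,s}\notin M$ for all $s$ in some arithmetic progression.

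Let $C_1$ be an implied constant valid for $d$ and $H$ in Lemma 3.2, and put $\varepsilon=2(C_1/B)^{1/2}$. For $s\in I_m(\varepsilon)$ we have
$$H(P_{m,s})\le B,\qquad d(P_{m,s})\le RB^{-1/2},$$
where $R=2C_1^{3/2}$ does not depend on $M$. By (3.5), the progression has $\gg B^{1/(2m)}$ elements in $I_m(\varepsilon)$. Each point comes from at most $2m$ values of $s$. This proves the lower bound with $\eta=1/(2m)$.

Two adelic metrics on $\gamma_m^*T_S$ differ by bounded factors. Proposition 3.1 therefore gives
$$\mu_{\min}(P_{m,s})=(m-1)\log s+O_m(1),\qquad h(P_{m,s})=2m\log s+O_m(1).$$
So the freeness of our points tends to $1-1/m>\ell_0$.

Finally, proper closed subsets are thin. Lemma 2.2(2) and Proposition 3.3 give $\alpha_{\rm ess}(Q)=2$. ∎

### 5.2. The varieties $X_n$

*Proof of Theorem 1.3.* We parametrize points of $X_n$ by $(s,w)$, where $w=(w_0,\dots,w_{n-2})$.

- For the product, put $\Psi_m(s,w)=(P_{m,s},[w])$, and put $\vartheta_i=1$ for all $i$.
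- For the bundle, let $\Psi_m(s,w)$ have Cox coordinates $(u,v)=w$, $(a,b)=(s+1,s)$ and $x_i=x_i(s+1,s)$. Put $\vartheta_i=1$ for the entries of $u$, and $\vartheta_i=\theta=(1+1/s)^{1/3}$ for those of $v$.

*Avoiding the thin set.* In both cases $X_n$ is birational to $S\times\mathbf A^{n-2}$; for the bundle we use (3.7). Under this identification, the map $(s,w)\mapsto(\Psi_m(s,w),w_0)$ is the composite of a birational map $\mathbf A^n\dashrightarrow\mathbf P^1\times\mathbf A^{n-1}$ with $\gamma_m\times\mathrm{id}$.

Apply Corollary 4.4 to the thin set $M\times\mathbf Q$, and then Lemma 4.1. We obtain a prime $m$ and a residue class modulo some $q$ in $\mathbf Z^n$ on which $\Psi_m$ takes no value in $M$. Fix $m$ and this class.

*Distance and height.* Let $\varepsilon$ be small, and let $U$ be a real number such that $K=\varepsilon U\ge q$. For $s\in I_m(\varepsilon)$, consider the integer vectors $w$ with
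$$U<w_0\le2U,\qquad0<w_i-\vartheta_iw_0\le K\quad(1\le i\le n-2).\tag{5.1}$$
Then $w_i/w_0=\vartheta_i+O(\varepsilon)$. By Lemma 3.2 and the relation $a/b=\theta^3$, all torus coordinates of $\Psi_m(s,w)$ are $1+O(\varepsilon)$; for the bundle, see (3.6).

The bundle $-K_{X_n}$ is generated by monomials which take integer values at our coordinates. Each of them is $abx_0x_1x_2\prod w_i$ times a character of the torus, and characters are bounded near $Q$. Lemma 3.2 therefore gives a constant $C_2$ with
$$d(\Psi_m(s,w))\le C_2\varepsilon,\qquad H(\Psi_m(s,w))\le C_2\varepsilon^{-2}U^{n-1}.\tag{5.2}$$

*The number of points.* Fix $s$ in the prescribed class. At least $UK^{n-2}/(2q)^{n-1}$ vectors $w$ in the prescribed class satisfy (5.1).

The greatest common divisor $g$ of the entries of $w$ divides $w_1-w_0$. Since $\vartheta_1=1$, this gives $g\le K$. For a given $g\le K$ there are at most $(2/g)^{n-1}UK^{n-2}$ vectors. As $n\ge3$, the vectors with $g>G$ number at most $2^{n-1}UK^{n-2}/G$.

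Take $G=2(4q)^{n-1}$. At least half of our vectors then have $g\le G$. They represent $\gg UK^{n-2}$ distinct projective classes $[w]$.

The point $\Psi_m(s,w)$ determines $P_{m,s}$, hence $s$ up to $2m$ choices. Given $s$, it determines $[w]$. By (3.5), we obtain
$$\gg\varepsilon^{-1/m}UK^{n-2}=\varepsilon^{\,n-2-1/m}U^{n-1}$$
distinct points outside $M$ satisfying (5.2).

Now define $U$ by $B=C_2\varepsilon^{-2}U^{n-1}$. The condition $K\ge q$ becomes $B\varepsilon^{n+1}\ge C_2q^{n-1}$, and under it
$$N_M(B,C_2\varepsilon)\gg\varepsilon^{\,n-1/m}B.$$
This proves (2) with $\eta=1/m$. Assertion (1) follows from (2), Lemma 2.2(2) and Proposition 3.3. ∎

## 6. Counting approximants on complete intersections

### 6.1. Taylor expansion and local densities

Let $V\subset\mathbf P^N$, with $N=n+c$, be the smooth complete intersection defined by integral forms $F_1,\dots,F_c$ of degrees $k_i\ge2$. Put $\kappa=\sum k_i$, so that $\iota=N+1-\kappa$. The height is $H(x)=\|x\|^\iota$ for primitive $x$, where $\|\cdot\|$ is any norm.

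We assume that every line of $V$ through $Q$ is free. This holds on a dense open subset of $V$ [Ko, II.3.10–3.11].

After a change of variables in $\mathrm{GL}_{N+1}(\mathbf Z)$ and a rescaling of the norm, $Q=(1:0:\dots:0)$ and $\|(1,0,\dots,0)\|=1$. Write $x=(x_0,y)$ and
$$F_i=\sum_{j=1}^{k_i}x_0^{k_i-j}f_{ij}(y),\qquad\deg f_{ij}=j.$$
Let $f_j=(f_{ij})_i$, let $f$ be the system of all $\kappa$ forms, and let $\mathcal D$ be the sum of their degrees. Then $T_QV=\{f_1=0\}$ and $Z=V\cap\{f_1=0\}$. The restriction of $f_2$ to $T_QV$ is the second fundamental form. We normalize Lebesgue measure $d\xi$ on $(T_QV)_{\mathbf R}$ by $dy=d\xi\,df_1$.

The scheme of lines through $Q$ is $\{f=0\}\subset\mathbf P^{N-1}$. At a free line its tangent space has dimension $\iota-2=N-1-\kappa$. So the Jacobian of $f$ has rank $\kappa$ at every nonzero solution of $f=0$. The cone on which the Jacobian of $f_j$ drops rank thus meets $\{f=0\}$ only at the origin. It follows that
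$$\dim\{y\in\mathbf C^N:\text{the Jacobian of }f_j\text{ drops rank at }y\}\le\kappa\qquad(j\ge2).\tag{6.1}$$

For large $n$, Proposition B.1 therefore applies. It provides continuous densities $\mathfrak s$ and $J_w$ for the images under $f$ of Haar measure on $\widehat{\mathbf Z}^N$ and of $w\,dy$, where $w\in C_c^\infty(\mathbf R^N)$.

*Finite places.* For fixed $x_0$ we make the unimodular change of variables
$$v_{ij}=z_{ij}-x_0z_{i,j-1},\qquad z_{i0}=0.\tag{6.2}$$
If $v=f(y)$, then $z_{i1}=f_{i1}(y)$ and $z_{ik_i}=F_i(x_0,y)$.

For $z\in\widehat{\mathbf Z}^c$, put $(z_{i1})_i=z$ and $z_{ik_i}=0$. Let $\mathfrak S(z)$ be the integral of $\mathfrak s(v)$ over $x_0$ and the remaining $z_{ij}$, all in $\widehat{\mathbf Z}$. The function $\mathfrak S(z)$ is continuous and nonnegative. It is the singular series of the system $F=0$, $f_1=z$.

Its mean value $\mathfrak S$ is the singular series of $F=0$. The Euler factors of $\mathfrak S$ are $1+O(p^{-2})$. They are positive because $F$ is a submersion at $(1,0,\dots,0)$. Hence $\mathfrak S>0$.

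For $0\ne z\in\mathbf Z^c$ put
$$\mathfrak S^*(z)=\sum_{e\mid z}\mu(e)\,e^{c-\iota}\,\mathfrak S(z/e).$$
Vectors $x$ divisible by $e$ contribute $e^{c-\iota}\mathfrak S(z/e)$ to $\mathfrak S(z)$. So $\mathfrak S^*(z)\ge0$ is the density of primitive solutions.

*The real place.* For $b\in\mathbf R^c$, let $\mathcal L_b(w)$ be the integral of $J_w(v)$ over the $v_{ij}$ with $j\ge3$, taken at $v_1=0$ and $v_2=b$. This positive functional is the Leray measure on $\{f_1=0,\ f_2=b\}$. It depends continuously on $b$, and $\int\mathcal L_b\,db=d\xi$. By homogeneity, for $t>0$,
$$\text{the image of }\mathcal L_b\text{ under }y\mapsto y/t\text{ is }t^{n-2c}\mathcal L_{b/t^2}.\tag{6.3}$$

**Theorem 6.1.** *Let $n$ be large in terms of the $k_i$. Then $\alpha_{\rm ess}(Q)=2\iota$, and $B^{n/r-1}\delta_{V\setminus Z,Q,B,r}$ converges vaguely to the nonzero measure*
$$\frac{\mathfrak S}{\iota\,\zeta(\iota)}\,d\xi\quad\text{if }r>2\iota,\qquad\qquad\sum_{0\ne z\in\mathbf Z^c}\mathfrak S^*(z)\int_0^1\mathcal L_{-z/t}\;t^{\iota-c-1}\,dt\quad\text{if }r=2\iota.$$

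*Remark.* For a hypersurface, the substitution $b=-z/t$ shows that the critical measure is
$$\frac{\mathbb E(|f_2(\xi)|)}{|f_2(\xi)|^\iota}\,d\xi,\qquad\text{where}\quad\mathbb E(x)=\sum_{1\le z\le x}\mathfrak S^*(z)\,z^{\iota-1}.$$

### 6.2. A key step

Let $\mathcal A$ be the set of integer vectors $(x_0,y)$, primitive or not, with $x_0>0$, $F(x_0,y)=0$ and $f_1(y)\ne0$.

**Proposition 6.2.**

1. *For fixed $R$, all small $\varepsilon$ and all $P>0$,*
$$\#\{(x_0,y)\in\mathcal A:\ x_0\le P,\ |y|\le R\varepsilon x_0\}\ll_R\varepsilon^nP^\iota.$$
2. *For each $(x_0,y)\in\mathcal A$, place the mass $(\varepsilon^nP^\iota)^{-1}$ at $(t,\xi)=(x_0/P,\ y/(\varepsilon x_0))$. As $\varepsilon\to0$, the resulting measure on $(0,\infty)\times\mathbf R^N$ converges vaguely to*
$$\mathfrak S\,t^{\iota-1}\,dt\,d\xi\quad\text{if }\varepsilon^2P\to\infty,\qquad\qquad\sum_{z\ne0}\mathfrak S(z)\,t^{\iota-c-1}\,dt\ \mathcal L_{-z/t}\quad\text{if }\varepsilon^2P=1.$$

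*Proof.* Suppose that $\varepsilon^2P\gg1$, and put $Y=\varepsilon P$. Then $Y\gg1/\varepsilon$ and $Y^2\gg P$. For $\Phi\in C_c^\infty(0,\infty)$ and $w\in C_c^\infty(\mathbf R^N)$, consider
$$\Sigma=\sum_{(x_0,y)\in\mathcal A}\Phi(x_0/P)\,w(y/Y).$$

Group the terms according to $x_0$ and the integers $z_{ij}$ of (6.2). Here $z_{ik_i}=0$ and $(z_{i1})_i\ne0$. Only values with $v_{ij}\ll Y^j$ contribute, either to $\Sigma$ or to the main term of Proposition B.1. Descending induction on $j$ then gives
$$z_{i,j-1}\ll Y^j/P\qquad(2\le j\le k_i).$$
Each of these bounds is $\gg1$. So the number of tuples $(x_0,z_{ij})$ is
$$\ll P\prod_i\prod_{j=2}^{k_i}\frac{Y^j}P=P^{1+c-\kappa}\,Y^{\mathcal D-c}=\varepsilon^nP^\iota\,Y^{\mathcal D-N}.$$
By Proposition B.1, each tuple contributes $O(Y^{N-\mathcal D})$. Hence $\Sigma\ll\varepsilon^nP^\iota$.

For a vector counted in (1), the equations $F=0$ give $1\le|f_1(y)|\ll_R\varepsilon^2x_0$. So the bound for $\Sigma$ applies to every dyadic range of $x_0$ that contributes. Summing over these ranges proves (1).

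For (2), put $t=x_0/P$ and $b_{ij}=Pz_{i,j-1}/Y^j$, so that $b_{i1}=0$. Then $v_{ij}/Y^j=-tb_{ij}+O(\varepsilon)$. Proposition B.1 and the uniform continuity of $J_w$ give
$$\Sigma=Y^{N-\mathcal D}\sum_{x_0,\,z_{ij}}\Phi(t)\,\mathfrak s(v)\,J_w\big((-tb_{ij})\big)+o(\varepsilon^nP^\iota).$$

The points $(a/L,a)$, for $a\in\mathbf Z$, equidistribute in $\mathbf R\times\widehat{\mathbf Z}$ as $L\to\infty$. We apply this to $x_0$ with $L=P$, and to $z_{i,j-1}$ with $L=Y^j/P$. The latter is always allowed for $j\ge3$. It is allowed for $j=2$ when $\varepsilon^2P\to\infty$, and the omitted value $(z_{i1})_i=0$ is then negligible. When $\varepsilon^2P=1$ we have $b_{i2}=z_{i1}$, and the finite sum over these variables remains.

In the two cases, $\Sigma/(\varepsilon^nP^\iota)$ therefore tends to
$$\mathfrak S\int\Phi(t)\,t^{c-\kappa}\,dt\int w\,d\xi\qquad\text{and}\qquad\sum_{z\ne0}\mathfrak S(z)\int\Phi(t)\,t^{2c-\kappa}\,\mathcal L_{-tz}(w)\,dt$$
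respectively. This proves vague convergence in the coordinates $(t,y/Y)$. Finally $\xi=(y/Y)/t$, so (6.3) and the identity $n+c-\kappa=\iota-1$ give the stated limits. ∎

### 6.3. Conclusion

*Proof of Theorems 6.1 and 1.5.* Take $P=B^{1/\iota}$ and $\varepsilon=B^{-1/r}$. Then $\varepsilon^nP^\iota=B^{1-n/r}$. The two cases of Proposition 6.2(2) correspond to $r>2\iota$ and $r=2\iota$.

Extend a test function $\varphi$ continuously, with compact support, to $\mathbf R^N$. The vectors that contribute satisfy $\|x\|=x_0(1+O(\varepsilon))$ and $\varepsilon^{-1}\varrho(x)=\xi+o(1)$. For an integer $e\ge1$, consider
$$B^{n/r-1}\sum_{x\in\mathcal A,\ \|x\|\le P/e}\varphi\big(\varepsilon^{-1}\varrho(x)\big).$$
By Proposition 6.2(1), this is $O(e^{-\iota})$, and the range $t\le t_0$ contributes $O(t_0^\iota)$. The limit measures give no mass to $t=1/e$. So the sum converges to the integral of $\varphi$ over $0<t\le1/e$ for the measure in Proposition 6.2(2).

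Möbius inversion and dominated convergence now give the limit for primitive vectors. For $r>2\iota$ it is $\mathfrak S\,\iota^{-1}\sum_e\mu(e)e^{-\iota}\,d\xi$. For $r=2\iota$, after replacing $t$ by $t/e$, it is
$$\sum_e\mu(e)\,e^{c-\iota}\sum_{z\ne0}\mathfrak S(z)\int_0^1\mathcal L_{-ez/t}\;t^{\iota-c-1}\,dt.$$
These are the stated measures.

The first is nonzero because $\mathfrak S>0$. For the second, the set $\{b:\mathcal L_{-b}\ne0\}$ is a nonempty open cone. The continuous function $\mathfrak S(z)$ has positive mean, so it is positive on a residue class. Hence $\mathfrak S(z)>0$ for some nonzero integer vector $z$ in this cone. Since $\mathfrak S(z)=\sum_{e\mid z}e^{c-\iota}\mathfrak S^*(z/e)$, some $\mathfrak S^*(z/e)$ is positive, and $z/e$ lies in the same cone.

It remains to compute $\alpha_{\rm ess}$. The linear form $f_{11}$ vanishes on $V$ to order at least $2$ at $Q$, so $\alpha_{\rm ess}\ge2\iota$ by Lemma 2.2(1).

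Conversely, let $r>2\iota$ and let $Z'\ni Q$ be a proper closed subset. The rescaled points of $Z'$ accumulate only on its tangent cone, which is a proper algebraic subset of $T_QV$. Applying the limit formula to a test function supported away from this cone gives the hypothesis of Lemma 2.2(2). Hence $\alpha_{\rm ess}\le r$ for every $r>2\iota$. ∎

## Appendix A. Algebraic combinations of exponentials, after Ritt

The following is a special case of the main theorem of [Ri]. We include a proof for completeness.

**Theorem A.1** (Ritt). *Let $\beta_1,\beta_2\in\mathbf C$ be linearly independent over $\mathbf R$. Let $F\in\mathbf C[t_1^{\pm1},t_2^{\pm1}][Y]$ be monic with nonzero discriminant. If an entire function $g$ satisfies $F(e^{\beta_1z},e^{\beta_2z},g(z))=0$, then $g$ is a Laurent polynomial in $e^{\beta_1z/N}$ and $e^{\beta_2z/N}$ for some $N\ge1$.*

*Proof.* The cone of the Newton polygon of the discriminant at one of its vertices lies in a unimodular cone. After a monomial substitution in $\mathrm{GL}_2(\mathbf Z)$, the discriminant is therefore a monomial times a polynomial with nonzero constant term. After rescaling $z$, we may also assume $\operatorname{Re}\beta_1=\operatorname{Re}\beta_2=-1$.

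The roots of $F$ form an unramified covering of a small product of punctured discs $0<|t_1|,|t_2|<\epsilon$. It becomes trivial after a substitution $t_h=z_h^N$. Each root is then holomorphic in $(z_1,z_2)$, and is bounded after multiplication by a monomial. So it is a Laurent series whose exponents are bounded below.

Hence, for large real $x$, we have an absolutely convergent expansion
$$g(x)=\sum_bc_be^{bx},\qquad b\in\tfrac1N(\mathbf Z\beta_1+\mathbf Z\beta_2),$$
and each right half-plane contains only finitely many $b$ with $c_b\ne0$. Subtracting finitely many terms at a time, we see that the Laplace transform $\int_0^\infty g(x)e^{-sx}\,dx$ continues meromorphically to $\mathbf C$, with residue $c_b$ at $b$.

On the other hand, $F$ is monic, so $g$ has exponential type. Its Laplace transform thus equals $\sum_{l\ge0}g^{(l)}(0)s^{-l-1}$ for large real $s$, and this series is holomorphic near infinity. The poles therefore form a bounded subset of a lattice. So the expansion of $g$ is finite, and the identity theorem completes the proof. ∎

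## Appendix B. Values of systems of forms, after Birch and Schmidt

We need an asymptotic formula that is uniform in the values represented. We derive it from Birch's estimate by a standard descent on the degree, without optimizing the number of variables. Let $f$ be the system of §6.1, and put $k=\max k_i$. Its linear forms are independent and it satisfies (6.1). Here $\|x\|$ denotes the distance from $x$ to $\mathbf Z$.

**Proposition B.1.** *Let $N$ be large in terms of the $k_i$, and let $w\in C_c^\infty(\mathbf R^N)$.*

1. *The image under $f$ of Haar measure on $\widehat{\mathbf Z}^N$ has a continuous density $\mathfrak s=\prod_p\mathfrak s_p$, with $\mathfrak s_p=1+O(p^{-2})$ uniformly.*
2. *The image under $f$ of $w\,dy$ has a continuous compactly supported density $J_w$.*
3. *As $Y\to\infty$, uniformly in $v\in\mathbf Z^\kappa$,*
$$\sum_{y\in\mathbf Z^N,\ f(y)=v}w(y/Y)=Y^{N-\mathcal D}\Big(\mathfrak s(v)\,J_w\big((v_{ij}Y^{-j})\big)+o(1)\Big).$$

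**Lemma B.2** (Birch [Bi, Lemma 4.3]). *Let $j\ge2$, let $R$ be the number of forms in $f_j$, and fix $0<\vartheta\le1$. For $\beta\in\mathbf R^R$ and large $T$, one of the following holds.*

- *For every box in $[0,T]^N$ and every real polynomial $g$ of degree less than $j$, the sum of $e(\beta\cdot f_j(y)+g(y))$ over the integer points of the box is $\ll T^{N+1-2^{1-j}(N-\kappa)\vartheta}$.*
- *There is $1\le q\le T^{R(j-1)\vartheta}$ with $\|q\beta_i\|\le T^{R(j-1)\vartheta-j}$ for all $i$.*

The implied constant does not depend on $g$, which disappears in the Weyl differencing.

Put $\mathcal S(\alpha)=\sum_yw(y/Y)\,e(\alpha\cdot f(y))$, $L=Y^{1/10}$ and $\Omega=10\mathcal D+10$. Let $\mathfrak M$ be the set of $\alpha\in(\mathbf R/\mathbf Z)^\kappa$ for which some $1\le q\le L$ satisfies $\|q\alpha_{ij}\|\le LY^{-j}$ for all $i,j$.

**Lemma B.3.** *If $N$ is large enough, then $\mathcal S(\alpha)\ll Y^NL^{-\Omega}$ for $\alpha\notin\mathfrak M$.*

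*Proof.* Assume $Y$ large, and put $L_j=L^{(10k)^{-j}}$. We show by descending induction on $j$ that either the bound holds, or
$$\text{some }q\le L_j\text{ satisfies }\|q\alpha_{il}\|\le L_jY^{-l}\text{ for all }i\text{ and all }l\ge j.\tag{$*_j$}$$
The statement $(*_{k+1})$ holds with $q=1$, and $(*_1)$ implies $\alpha\in\mathfrak M$.

Assume $(*_{j+1})$ and write $L'=L_{j+1}$. For $l>j$ write $\alpha_{il}=a_{il}/q+\beta_{il}$ with $|\beta_{il}|\le L'Y^{-l}$. The derivatives of order $h$ of
$$\psi(y)=w(y/Y)\,e\Big(\sum_{l>j}\sum_i\beta_{il}f_{il}(y)\Big)$$
are $O_h((L'/Y)^h)$. The factors $e(a_{il}f_{il}(y)/q)$ are constant on residue classes modulo $q$.

*The case $j\ge2$.* Put $T=\lfloor Y/(qL')\rfloor\ge Y^{1/2}$. Cover the range of summation by $O((qL')^N)$ disjoint sets $y^0+q\{1,\dots,T\}^N$. On each of them, remove $\psi$ by partial summation. This leaves sums as in Lemma B.2, with $\beta_i=q^j\alpha_{ij}$.

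Choose $\vartheta$ so that $Y^{R(j-1)\vartheta}=L'$. It depends only on the degrees. For large $N$, the first alternative of Lemma B.2 gives the desired bound. The second gives $q'\le L'$ with
$$\|q'q^j\alpha_{ij}\|\le L'T^{-j}\le2^jL'^{\,2j+1}Y^{-j}.$$
Then $(*_j)$ holds with the denominator $q'q^j$.

*The case $j=1$.* Let $\beta$ be a coefficient of the linear form $\sum_i\alpha_{i1}f_{i1}$. If $\|q\beta\|\ge L'^3/Y$, sum by parts $h$ times in the corresponding variable, with step $q$. This gives $\mathcal S(\alpha)\ll_hY^NL'^{-h}$, which suffices.

Otherwise $\|q\beta\|<L'^3/Y$ for every coefficient. If $D$ is a nonzero maximal minor of $f_1$, Cramer's rule gives $\|Dq\alpha_{i1}\|\ll L'^3/Y$. Then $(*_1)$ holds with the denominator $|D|q$. ∎

*Proof of Proposition B.1.* For a reduced fraction $a/q\in(\mathbf Q/\mathbf Z)^\kappa$ and for $\gamma\in\mathbf R^\kappa$, put
$$\mathcal S_{a/q}=q^{-N}\sum_{y\bmod q}e(a\cdot f(y)/q),\qquad I(\gamma)=\int w(y)\,e(\gamma\cdot f(y))\,dy.$$
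If $q\le2L$ and $|\gamma|_\infty\le2L$, Poisson summation and integration by parts give
$$\mathcal S\big(a/q+(\gamma_{ij}Y^{-j})\big)=Y^N\mathcal S_{a/q}\,I(\gamma)+O(1).\tag{B.1}$$

Given a large $q$, choose $Y$ with $2L=q$. Then $a/q\notin\mathfrak M$. Lemma B.3 and (B.1), applied to a weight of integral $1$, give $\mathcal S_{a/q}\ll q^{-\Omega}$.

Given a large $\gamma$, choose $Y$ with $2L=|\gamma|_\infty$. Then $(\gamma_{ij}Y^{-j})\notin\mathfrak M$, and the same argument gives $I(\gamma)\ll|\gamma|_\infty^{-\Omega}$.

The quantities $\mathcal S_{a/q}$ and $I(\gamma)$ are the Fourier transforms of the two image measures. Since $\Omega\ge\kappa+2$, they are absolutely summable and absolutely integrable respectively. Fourier inversion proves (1) and (2).

The sum in (3) equals $\int\mathcal S(\alpha)e(-\alpha\cdot v)\,d\alpha$. The complement of $\mathfrak M$ contributes $O(Y^{N-\mathcal D-1})$. The set $\mathfrak M$ is the disjoint union of the boxes $|\gamma|_\infty\le L/q$ around the reduced fractions with $q\le L$. By (B.1), it contributes
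$$Y^{N-\mathcal D}\sum_{q\le L}\sum_a\mathcal S_{a/q}\,e(-a\cdot v/q)\int_{|\gamma|_\infty\le L/q}I(\gamma)\,e\Big(-\sum\gamma_{ij}v_{ij}Y^{-j}\Big)\,d\gamma+O(1).$$
By absolute convergence, completing the sum and the integral changes this by $o(Y^{N-\mathcal D})$, uniformly in $v$. This proves (3). ∎
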